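\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Lh}{\widehat{\mathfrak{L}}}
\newcommand{\Th}{\widehat{\operatorname{T}}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\vol}{vol}
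\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[]{Reidemeister torsion\\ and the one-loop level of the LMO functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau proved that the tree-level of the LMO invariant of a homology cylinder is equivalent to its action on the Malcev Lie algebra of the surface group. We compute both the tree-level and the one-loop level of the LMO functor, in all degrees, for every rational Lagrangian cobordism and every rational Drinfeld associator. The trees form a generating function for the two peripheral maps to the Malcev Lie algebra of the cobordism. The one-loop diagrams are minus one half of the logarithm of a non-commutative Reidemeister torsion, plus explicit boundary terms. For homology cylinders, the leading term of this identity is due to Nozaki, Sato and Suzuki.

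We also prove a reflection formula that holds in every loop degree. It implies that, after an explicit conjugation and a symmetrization, the logarithm of the LMO homomorphism of the Torelli group has no term with an odd number of loops.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma_g$ be a compact connected oriented surface of genus $g$ with one boundary component. The LMO functor $\Zt$ of Cheptea, Habiro and Massuyeau \cite{CHM} extends the Le--Murakami--Ohtsuki invariant \cite{LMO} to the $\Q$-Lagrangian cobordisms $M$ from $\Sigma_g$ to $\Sigma_f$. These are rational homology handlebodies with a suitable parametrization of the boundary. The logarithm of $\Zt(M)$ is a series of connected Jacobi diagrams, which we sort by their number of loops:
$$
\log_\sqcup \Zt(M)= S_M+W_M+(\hbox{at least two loops}).
$$
Perturbative Chern--Simons theory \cite{Witten} suggests that the trees $S_M$ describe the flat connections on $M$, and that the one-loop diagrams $W_M$ describe their Reidemeister torsion. But $\Zt$ is defined by means of surgery and associators, and these expectations have been confirmed only in part.

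At the tree-level, Habegger and Masbaum treated string links \cite{HM}. Massuyeau \cite{Mas} then derived from $\Zt$ a symplectic expansion $\theta$ of $\pi_1(\Sigma_g)$. He proved that the tree-level of a homology cylinder is equivalent to its action on the Malcev Lie algebra of $\pi_1(\Sigma_g)$, read through $\theta$. For wider classes of homology cobordisms and mapping classes, Vera identified the leading tree terms with homomorphisms of Johnson type \cite{Vera1,Vera2}.

At the one-loop level, the case of knots is the Melvin--Morton--Rozansky theorem \cite{BG,Kricker}, and Rozansky recovered the Alexander polynomial of a link from trees and wheels \cite{Rozansky}. These results involve commutative torsions only. The closest earlier work is that of Nozaki, Sato and Suzuki \cite{NSS}, who defined a torsion of homology cylinders in $K_1$ of the completed group algebra of $\pi_1(\Sigma_g)$. They proved that, on the $d$-th term of the $Y$-filtration, it determines the one-loop term of degree $d$. (See \cite{FMS} for recent applications.) To our knowledge, the subsequent terms had not been identified. In this paper we determine $S_M$ and $W_M$ completely, for all $M$.\\

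In \S\ref{sec:algebra}, we evaluate diagrams on a metrized Lie algebra $\g$, which loses nothing in loop degrees $0$ and $1$. The pair $(S_M,W_M)$ then becomes a correspondence between two formal spaces, equipped with a volume form. Gluing of diagrams becomes a fibre product.

In \S\ref{sec:torsion}, we build a second correspondence from topology. It is the formal space of representations of $\pi_1(M)$, with the volume form given by Reidemeister torsion. To normalize it, we compute the Jacobian of an arbitrary symplectic expansion.

In \S\ref{sec:elementary}, we check that the two correspondences behave in the same way under three operations: creating a handle, braiding the feet of the handles, and surgery. The tree part of this comparison rests on Massuyeau's bottom knots. No coefficient of the associator has to be computed.

These operations produce every cobordism, and we obtain our main results in \S\ref{sec:main}. Let $V$ be the vector space spanned by the colors of $\Zt(M)$. The partial derivatives of $S_M$ define two maps $\iota_\pm$ to the complete free Lie algebra $\Lh(V)$. Theorem \ref{th:trees} identifies $\Lh(V)$ with the Malcev Lie algebra of $\pi_1(M)$, in such a way that $\iota_\pm$ become the maps induced by the top and bottom surfaces. Theorem \ref{th:wheels} states that
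$$
2W_M=-\tor(M)-\tfrac12\,\iota_-\jj(\omega)+\iota_-(w_f)-\iota_+(w_g).
$$
Here $\tor(M)$ is the logarithm of the torsion, closed up into wheels, $\jj(x)$ is the series of wheels $\log\frac{\sinh(x/2)}{x/2}$, the element $\omega$ is the symplectic form, and
$$
w_g=\sum_{i=1}^g\Big(\jj(b_i)-\jj\Big(\frac{\ad b_i}{1-e^{-\ad b_i}}\,a_i\Big)\Big).
$$
For a homology cylinder $C$, Theorem \ref{th:cylinders} turns this into a formula for the one-loop part $z_1$ of the logarithm of the LMO homomorphism:
$$
z_1-\tfrac12\Delta z_0=-\tfrac12\,\frac{D}{e^D-1}\big(\tor_-(C)\big)-\tfrac12 D(w_g).
$$
Here $z_0$ is the tree part, $\Delta$ glues two dual legs, $e^D$ is the action of $C$ on the Malcev Lie algebra, and $\tor_-(C)$ is the torsion relative to the bottom surface. This refines \cite[Theorem 5.13]{Mas} by one loop degree, and its lowest term is the result of \cite{NSS} quoted above.

The same data cannot determine the two-loop level, which contains the Casson invariant. Still, our method says something in all loop degrees, and this is the subject of \S\ref{sec:higher}. Theorem \ref{th:reflection} computes the effect on $\Zt$ of turning a homology cylinder upside down. As a consequence, all the odd loop degrees can be removed on the Torelli group by one explicit change of normalization. At the graded level, this parity was observed by Habiro and Massuyeau \cite{HabM}. We give no interpretation of the even loop degrees greater than zero.\\

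\noindent
\textbf{Conventions.}
Coefficients are rational, and spaces of diagrams are completed by degree. We fix any rational Drinfeld associator, in the usual sense of the exponential of a Lie series in two variables. Cobordisms are read from top to bottom and carry right-handed parenthesizations, as in \cite{Mas}. We write $\pi_g=\pi_1(\Sigma_g,*)$, and $*$ is moved along the front edge of the surface when needed. The meridians and parallels $(\alpha_i,\beta_i)$ form a basis of $\pi_g$. Their classes $(a_i,b_i)$ form a basis of $H_g=H_1(\Sigma_g)$, and $\omega=\sum_i[a_i,b_i]$. The boundary curve is $\zeta\in\pi_g$. The Malcev Lie algebra of a group $G$ is $\m(G)$.

\section{Trees, wheels and stationary phase}
\label{sec:algebra}

We first show that identities between trees, or between wheels, can be tested on Lie algebras. We then recall how the first two orders of an oscillatory kernel behave under gluing. This is the formal version of a classical calculus, for which we refer to \cite{BW}.

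\subsection{Trees and wheels}

Let $V$ be a vector space with basis $y_1,\dots,y_d$. We denote by $\Th(V)\supset\Lh(V)$ the complete tensor algebra and the complete free Lie algebra, by $I$ the augmentation ideal of $\Th(V)$, and by $u\mapsto u^*$ the antipode. Let $\mathcal T(V)$ and $\mathcal W(V)$ be the spaces of connected $V$-colored Jacobi diagrams with no loop (struts included) and with one loop.

A tree with one leg chosen as a root is a Lie word. For $S\in\mathcal T(V)$, let $\partial S/\partial y_i\in\Lh(V)$ be the sum of all ways of choosing a $y_i$-colored leg as the root. These derivatives determine $S$, by Euler's formula.

Let $\wh(v_1\cdots v_k)$ be the wheel obtained from the rooted tree $[v_1,[v_2,\dots,[v_k,\bullet]]]$ by gluing the root to the leaf $\bullet$. By IHX and AS, this defines a surjection $\wh:I\to\mathcal W(V)$ which is invariant under cyclic permutations and under $*$. In particular, it vanishes on $\Lh(V)$. Lie homomorphisms and derivations act on wheels by grafting trees onto the legs. For an invertible matrix $A$ over $\Th(V)$ with constant term $A_0$, and for $x\in\Lh(V)$, we set
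$$
\ldet A:=\wh\tr\log(A_0^{-1}A),\qquad
\jj(x):=\wh\log\frac{\sinh(x/2)}{x/2}=\ldet\frac{e^x-1}{x}.
$$

Let $(\g,\langle-,-\rangle)$ be a metrized Lie algebra, and let $G$ be its formal group. The weight system of $\g$ turns a diagram into a function of $y\in\g^d$, which we denote by the same symbol. Signs are fixed so that a tree with root $r$ and Lie word $u$ becomes $\langle r,u(y)\rangle$. Then $\partial S/\partial y_i$ becomes a gradient and $\wh(u)$ becomes $\tr\ad(u)$, where $\ad$ is extended to an algebra map. So $\ldet A$ becomes $\log\det\ad(A)$ up to an additive constant. The Haar measure of $G$ is $e^{\jj(x)}dx$ in exponential coordinates.

\begin{lemma}
\label{lem:faithful}
An element of $\Lh(V)$, $\mathcal T(V)$ or $\mathcal W(V)$ whose evaluation vanishes for all $\g$ is zero.
\end{lemma}

\begin{proof}
Take $\g=\mathfrak{gl}_N$ with the trace form. Generic matrices of all sizes satisfy no common polynomial identity. This proves the claim for Lie series, hence for trees by differentiation. Assume that $\wh(u)$ evaluates to zero, and take the $y_i$ in a fixed corner $\mathfrak{gl}_n\subset\mathfrak{gl}_N$. Then $\tr\ad(u)$ is an affine function of $N$ whose slope is the matrix trace of $u+u^*$. Traces of distinct cyclic words are linearly independent for large $n$. So $u+u^*$ is a sum of commutators in each degree, and $2\wh(u)=\wh(u+u^*)=0$.
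\end{proof}

It follows that $\ldet$ obeys the usual rules for the logarithm of a determinant. It is additive on products and on block triangular matrices, it vanishes on group-like elements, and $\ldet A^*=\ldet A$ for the conjugate transpose $A^*$. It also satisfies Sylvester's identity $\ldet(1+PQ)=\ldet(1+QP)$.

\subsection{Correspondences}

We fix $\g$. All manifolds in this subsection are formal neighborhoods of a point. \emph{Volume forms are considered up to a non-zero constant factor.} If $Y\to X$ is a submersion, volume forms $v_Y$ and $v_X$ induce a volume form $v_Y/v_X$ on the fibre. Similarly, a transverse fibre product $Y\times_XY'$ receives a volume form $v_Yv_{Y'}/v_X$.

Let $X_g$ be the formal neighborhood of $0$ in $\g^{2g}$, with coordinates $x=(a,b)$ and volume form $dx=da\,db$. A \emph{correspondence} from $X_g$ to $X_f$ is a formal manifold equipped with a volume form and with a map $(x^-,x^+)$ to $X_f\times X_g$. Transverse correspondences are composed by fibre product, using $dx$ on the middle space. This operation is associative.

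A \emph{kernel} is a series
$$
F=\exp\big(\hbar^{-1}S+W+O(\hbar)\big)
$$
in the variables $a^-\in\g^f$ and $b^+\in\g^g$, where $S$ has order at least $2$ and has no quadratic term in $b^+$ alone. It defines the correspondence
$$
\Lambda(F):=\Big(\Big\{b^-=\frac{\partial S}{\partial a^-},\ a^+=\frac{\partial S}{\partial b^+}\Big\}\subset X_f\times X_g,\quad e^{2W}da^-db^+\Big).
$$
We weight a diagram of Euler characteristic $e$ by $\hbar^{-e}$. A group-like morphism of the category of top-substantial diagrams \cite{CHM} then evaluates to a kernel, with $S$ and $W$ given by its trees and its wheels. Composition in that category evaluates to
$$
F\circ F'=e^{\hbar\langle\partial_b,\partial_a\rangle}\big(F(a^-,b)F'(a,b^+)\big)\big|_{a=b=0}
=\int e^{-\langle a,b\rangle/\hbar}F(a^-,b)F'(a,b^+)\,da\,db,
$$
where the integral is a formal Gaussian integral. The identity is $\Id_g=e^{\langle a^-,b^+\rangle/\hbar}$.

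Let $\mathcal L_k$ be the correspondence from $X_{k+f}$ to $X_f$ given by $\{b^+_1=\dots=b^+_k=0\}\subset X_{k+f}$, where $x^-$ is the projection onto the last $f$ pairs of coordinates and the volume form is $da_1^+\cdots da_k^+\,dx^-$.

\begin{lemma}
\label{lem:stationary}
We have $\Lambda(F\circ F')=\Lambda(F)\circ\Lambda(F')$. If the Hessian of $S$ in $a_1^-,\dots,a_k^-$ is non-degenerate, we also have $\Lambda\big(\int F\,da_1^-\cdots da_k^-\big)=\mathcal L_k\circ\Lambda(F)$.
\end{lemma}

\begin{proof}
Let $\Psi$ have a non-degenerate Hessian in some variables $y$, and let $y_c$ be its critical point in these variables. Summing the Feynman graphs with no loop and with one loop gives the stationary phase formula
$$
\log\int e^{\hbar^{-1}\Psi+U+O(\hbar)}dy=\hbar^{-1}\Psi(y_c)+U(y_c)-\tfrac12\log\det\partial_y^2\Psi(y_c)+\mathrm{const}+O(\hbar).
$$
The derivative of $\Psi(y_c)$ with respect to a parameter is the partial derivative of $\Psi$ at $y_c$. For the first statement, take $y=(a,b)$ and $\Psi=S(a^-,b)+S'(a,b^+)-\langle a,b\rangle$. The equations $\partial_y\Psi=0$ are precisely those of the fibre product. Dividing $e^{2W+2W'}da^-db\,da\,db^+$ by the volume form of the middle space therefore produces the factor $(\det\partial_y^2\Psi)^{-1}$, as required. For the second statement, take $\Psi=S$ and $y=(a_1^-,\dots,a_k^-)$.
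\end{proof}

\subsection{The transport equation}

A \emph{symbol} is a series $p=p_0+\hbar p_1+\cdots$ in $(a,b)$. It acts on kernels as the operator $p(a^-,\hbar\partial_{a^-})$, with the derivatives on the right:
\begin{equation}
\label{eq:action}
pF=\Big(p_0+\hbar\big(p_1+\partial_bp_0\cdot\partial_aW+\tfrac12\,\partial_b^2p_0\cdot\partial_a^2S\big)+O(\hbar^2)\Big)F,
\end{equation}
where the $p_i$ are evaluated at $b=\partial_aS$. Composition of operators defines a product $\star$ on symbols. On diagrams, $p\star q$ is the sum of all ways of gluing some $b_i$-legs of $p$ to some $a_i$-legs of $q$, as in \cite{CHM}. We set
$$
\{p,q\}:=\langle\partial_bp,\partial_aq\rangle-\langle\partial_ap,\partial_bq\rangle,\qquad
\Delta:=\langle\partial_a,\partial_b\rangle,\qquad \sub p:=p_1-\tfrac12\Delta p_0.
$$
On diagrams, $\Delta$ is the sum of all ways of gluing one $a_i$-leg to one $b_i$-leg.

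\begin{lemma}
\label{lem:transport}
Let $\hbar^{-1}p$ be the evaluation of a series of connected diagrams in which no strut has a $b$-colored end. Set $D:=\{p_0,-\}$ and $F:=\exp_\star(\hbar^{-1}p)\Id_g$. Then $\Lambda(F)$ is the graph $x^+=(e^Dx)(x^-)$, with the volume form
$$
\exp\Big(2\,\frac{e^D-1}{D}\sub p\Big)(x^-)\ dx^-.
$$
\end{lemma}

\begin{proof}
The kernels $F_s:=\exp_\star(s\hbar^{-1}p)\Id_g$ satisfy $\hbar\,\partial_sF_s=pF_s$. Fix $b^+$ and let $u:=\partial_bp_0(a,\partial_aS)$, a vector field in the variable $a=a^-$. Its divergence is $\Delta p_0+\partial_b^2p_0\cdot\partial_a^2S$. So (\ref{eq:action}) gives
$$
\partial_sS=p_0(a,\partial_aS),\qquad
(\partial_s-L_u)\big(e^{2W}da\big)=2\sub(p)\,e^{2W}da,
$$
where $L_u$ is the Lie derivative. Follow the trajectories of $-u$. By the first equation, $a^+=\partial_{b^+}S$ is constant along them, and $x^-=(a,\partial_aS)$ follows the flow $\varphi_s$ of the vector field $-D$. Thus $x^-=\varphi_s(x^+)$. By the second equation, the volume form at time $1$ is $\exp\big(2\int_0^1\sub(p)(\varphi_sx^+)\,ds\big)\,dx^+$. Finally, $\varphi_s(x^+)=\varphi_{s-1}(x^-)$ and the Hamiltonian flow $\varphi$ preserves $dx$.
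\end{proof}

\section{The torsion correspondence}
\label{sec:torsion}

In this section, we associate a correspondence to a cobordism by purely topological means. The only input is a symplectic expansion of each $\pi_g$.

\subsection{The torsion volume}

Let $M$ be a surface $\Sigma_g$, or a cobordism such that $H_2(M)=0$. It is simple homotopy equivalent to the $2$-complex of some presentation $\langle x_1,\dots,x_n\,|\,r_1,\dots,r_m\rangle$. Since $H_2(M)=0$, the map $(r_1,\dots,r_m):G^n\to G^m$ is a submersion. Its fibre
$$
R(M):=\Hom(\pi_1(M),G)
$$
is therefore a formal manifold, and the Haar measures induce a volume form $\vol_M$ on it. In the right trivializations, the differential of this map at $\rho$ is the Fox matrix $\Ad_\rho(\partial r_i/\partial x_j)$. Hence $\vol_M$ is the Reidemeister torsion of $C^*(M,*;\Ad_\rho)$, seen as a volume element on $H^1(M,*;\Ad_\rho)=T_\rho R(M)$. As $\det\Ad=1$, it does not depend on the presentation \cite{Milnor}.

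Now let $\vartheta:\m(\pi_1(M))\to\Lh(V)$ be a filtered Lie algebra isomorphism. It extends to the completed group algebra, and it identifies $R(M)$ with the formal neighborhood of $0$ in $\g^d$. Order the generators so that $x_1,\dots,x_d$ give a basis of $H_1(M)$, and write $\vartheta(x_i)-1=\sum_jA_{ij}y_j$ for $i\le d$. We define
\begin{equation}
\label{eq:tor}
\tor(M,\vartheta):=\ldet\Big(\vartheta\Big(\frac{\partial r_i}{\partial x_j}\Big)\Big)_{i\le m,\ j>d}-\ldet A\ \in\mathcal W(V).
\end{equation}
This is $\ldet$ of the torsion of $C_*(M,*;\Th(V))$, whose homology $I$ is given the basis $y_1,\dots,y_d$.

\begin{lemma}
\label{lem:vol}
We have $\vol_M=e^{-\tor(M,\vartheta)}dy$. In particular, $\tor(M,\vartheta)$ does not depend on the presentation.
\end{lemma}

\begin{proof}
By definition, $\vol_M$ is the Haar measure in $x_1,\dots,x_d$ divided by the determinant of the square block of the Fox matrix that appears in (\ref{eq:tor}). A Lie series $u=\sum_ju_jy_j$ has differential $du=\sum_j\ad(u_j)dy_j$, and $d(e^u)e^{-u}=\frac{e^{\ad u}-1}{\ad u}du$. So $dx_i\,x_i^{-1}=\sum_j\ad(A_{ij})dy_j$, which gives the formula. The last assertion follows from Lemma \ref{lem:faithful}.
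\end{proof}

\subsection{The Jacobian of a symplectic expansion}

Recall from \cite{Mas} that a \emph{symplectic expansion} is a filtered isomorphism $\theta:\m(\pi_g)\to\Lh(H_g)$ which is the identity at the graded level and satisfies $\theta(\zeta^{-1})=e^\omega$. The next lemma is an algebraic relative of the comparison between Liouville and Haar measures in \cite{AMW}. The matrix $C$ in its proof is the one used by Massuyeau and Turaev in their study of Fox pairings \cite{MT}.

\begin{lemma}
\label{lem:jacobian}
For any symplectic expansion $\theta$, we have $\vol_{\Sigma_g}=e^{\jj(\omega)/2}dx$.
\end{lemma}

\begin{proof}
We omit $\theta$ from the notation. Choose a basis $u_1,v_1,\dots,u_g,v_g$ of $\pi_g$ such that $\zeta^{-1}=c_1\cdots c_g$ with $c_i=u_iv_iu_i^{-1}v_i^{-1}$. Let $\xi$ be the column of the $u_i-1$ and $v_i-1$, and let $y$ be the column of the $a_i$ and $b_i$, so that $\xi=Ay$. The ideal $I$ is free on either column as a left module, and on either of the rows $\xi^*$, $y^*$ as a right module. So each $n\in I^2$ can be written uniquely as
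$$
n=\xi^*C(n)\,\xi=y^*B(n)\,y,\qquad\hbox{and}\qquad B(n)=A^*C(n)A.
$$
Take $n=\zeta^{-1}-1=e^\omega-1$. By Lemma \ref{lem:vol}, it suffices to prove that $\ldet B(n)=\jj(\omega)$ and $\ldet C(n)=0$.

Write $\omega=y^*Ey$ with $E$ constant and invertible, and write $e^\omega-1=\omega+\omega\kappa(\omega)\omega$ for a power series $\kappa$. Then $B(n)=E\,(1+y\kappa(\omega)y^*E)$. By Sylvester's identity, $\ldet B(n)=\ldet(1+\kappa(\omega)\omega)=\jj(\omega)$.

Next, we have
$$
n=\sum_i(c_i-1)+\sum_{i<j}(c_i-1)c_{i+1}\cdots c_{j-1}(c_j-1).
$$
So $C(n)$ is block triangular, and we are reduced to a single commutator $c=uvu^{-1}v^{-1}$. We have $c-1=n_0\gamma$ with $n_0=(u-1)(v-1)-(v-1)(u-1)$ and $\gamma=u^{-1}v^{-1}$. The matrix $C(n_0)=\left(\begin{smallmatrix}0&-u\\ v&0\end{smallmatrix}\right)$ has $\ldet$ zero. Write $\gamma=1+P\xi$ for a row $P$. Then $\xi\gamma=(1+\xi P)\xi$, so that $C(c-1)=C(n_0)(1+\xi P)$. Finally, $\ldet(1+\xi P)=\ldet\gamma=0$.
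\end{proof}

\subsection{The correspondence of a cobordism}

Fix a symplectic expansion $\theta$ in each genus, and use it to identify $R(\Sigma_g)$ with $X_g$. We set
\begin{equation}
\label{eq:w}
\tilde a_i:=\frac{\ad b_i}{1-e^{-\ad b_i}}\,a_i,\qquad
w_g:=\sum_{i=1}^g\big(\jj(b_i)-\jj(\tilde a_i)\big)\ \in\mathcal W(H_g).
\end{equation}
Let $M$ be a cobordism from $\Sigma_g$ to $\Sigma_f$ with $H_2(M)=0$. The embeddings $m_-$ and $m_+$ of the bottom and top surfaces give a map $(x^-,x^+):R(M)\to X_f\times X_g$. The two boundary curves are homotopic in $M$, so $\omega(x^-)=\omega(x^+)$ on $R(M)$. The \emph{torsion correspondence} of $M$ is
\begin{equation}
\label{eq:R}
\cR(M):=\Big(R(M),\ \ \exp\big(-\tfrac12\jj(\omega)+w_f(x^-)-w_g(x^+)\big)\vol_M\Big).
\end{equation}

\begin{lemma}
\label{lem:R_functor}
If $H_2(M\circ M')=0$, then $\cR(M\circ M')=\cR(M)\circ\cR(M')$.
\end{lemma}

\begin{proof}
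Let $\Sigma$ be the middle surface. By Mayer--Vietoris, $H_2(M)=H_2(M')=0$ and $H_1(\Sigma)$ injects into $H_1(M)\oplus H_1(M')$, which is the required transversality. Choose presentations for $M$ and $M'$ whose generators contain a common basis of $\pi_1(\Sigma)$. Their union is a presentation for $M\circ M'$. Hence $R(M\circ M')=R(M)\times_{R(\Sigma)}R(M')$ and $\vol_{M\circ M'}=\vol_M\vol_{M'}/\vol_\Sigma$. By Lemma \ref{lem:jacobian}, dividing by $dx$ rather than by $\vol_\Sigma$ cancels one of the two factors $e^{-\jj(\omega)/2}$. The terms $w$ of the middle surface cancel each other.
\end{proof}

\section{The LMO functor on elementary cobordisms}
\label{sec:elementary}

We now compare the torsion correspondence with the one defined by the LMO functor, for handles, braids and surgeries.

\subsection{Review of the LMO functor}
\label{subsec:review}

A cobordism $M$ from $\Sigma_g$ to $\Sigma_f$ is \emph{$\Q$-Lagrangian} if the $m_-(\alpha_i)$ and $m_+(\beta_j)$ form a basis of $H_1(M)$, and if the $m_+(\alpha_j)$ lie in the span of the $m_-(\alpha_i)$. Then $H_2(M)=0$. The functor $\Zt$ is defined on such cobordisms \cite{CHM}; see also the summary in \cite[\S2]{Mas_split}. It preserves tensor products and takes group-like values. We write $a_i^-$ and $b_j^+$ for the colors $i^-$ and $j^+$ of \cite{CHM}, and we set
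$$
\cZ(M):=\Lambda(\Zt(M)).
$$
By Lemma \ref{lem:stationary}, $\cZ$ is compatible with composition. We use three further facts.

First, a cobordism is encoded by a bottom-top tangle $(B,\gamma)$, and
$$
\Zt(M)=\chi^{-1}Z(B,\gamma)\circ\mathsf T_g,
$$
where $\chi$ is the Poincar\'e--Birkhoff--Witt map and $\mathsf T_g$ is a fixed morphism. If $B$ is obtained from the cube by surgery on a link $L$, then
$$
Z(B,\gamma)=U_+^{-\sigma_+(L)}U_-^{-\sigma_-(L)}\int\chi_L^{-1}Z(L^\nu\cup\gamma).
$$
Here $Z$ is the Kontsevich integral, and $L^\nu$ means that $\nu$ is inserted on each component of $L$. The numbers $\sigma_\pm(L)$ count the positive and negative eigenvalues of the linking matrix, and $U_\pm$ is the same integral for the $(\pm1)$-framed unknot. The value of $Z$ is trivial on a cap and is $\nu$ on a cup \cite[\S3]{CHM}. By the wheels theorem \cite{BLT},
\begin{equation}
\label{eq:nu}
\nu=\chi\big(\exp_\sqcup(\jj(a)/2)\big).
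\end{equation}
The trivial bottom tangle $\eta$ (from $\Sigma_0$ to $\Sigma_1$) and the trivial top tangle $\epsilon$ (from $\Sigma_1$ to $\Sigma_0$) are both sent by $\Zt$ to the empty diagram.

Second, formal Gaussian integrals of diagrams can be integrated by parts. They can also be computed by first integrating over any subset of the variables on which the quadratic part is non-degenerate \cite[\S2]{BGRT}.

Third, a bottom knot $K$ in $\Sigma_g\times[-1,1]$ is a cobordism from $\Sigma_g$ to $\Sigma_{g+1}$. It has a homotopy class $\ell(K)\in\pi_g$, and every class occurs. Let $r$ be the color of the knot. By \cite[Proposition 5.6]{Mas}, there is a symplectic expansion $\theta$ such that
\begin{equation}
\label{eq:theta}
S_K=\langle a,b\rangle+\langle r,\log\theta(\ell(K))\rangle+O(r^2).
\end{equation}
From now on, $\theta$ is this expansion. The next lemma adapts the first step in the proof of \cite[Theorem 5.8]{Mas}.

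\begin{lemma}
\label{lem:intertwine}
Let $M$ be $\Q$-Lagrangian, and let $K_\pm$ be bottom knots such that $K_-\circ M=(\Id_1\otimes M)\circ K_+$. Then $\theta(\ell(K_-))(x^-)=\theta(\ell(K_+))(x^+)$ on $\cZ(M)$.
\end{lemma}

\begin{proof}
The tree part of either composition is a critical value. Its derivative in $r$ at $r=0$ is the partial derivative of the phase at the critical point for $r=0$. By (\ref{eq:theta}), this is $\log\theta(\ell(K_-))(a^-,\partial_{a^-}S_M)$ on the left-hand side and $\log\theta(\ell(K_+))(\partial_{b^+}S_M,b^+)$ on the right-hand side.
\end{proof}

\subsection{Handles}

The cobordism $\eta\otimes\Id_g$ is obtained from $\Sigma_{g+1}\times[-1,1]$ by attaching a $2$-handle along $\beta_1$ on the top side. Let $\lambda\otimes\Id_g$ be the cobordism obtained by attaching it on the bottom side instead. The latter is not Lagrangian, but its torsion correspondence is defined. We write the points of $X_{g+1}$ as $(a_1,b_1,x')$ with $x'\in X_g$.

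\begin{proposition}
\label{prop:handle}
We have $\cZ(\eta\otimes\Id_g)=\cR(\eta\otimes\Id_g)$. The correspondence $\cR(\lambda\otimes\Id_g)$ is $\mathcal L_1$ with its volume form multiplied by $e^{2\jj(a_1)}$.
\end{proposition}

\begin{proof}
Since $\Zt(\eta)$ is empty, $\cZ(\eta\otimes\Id_g)$ is $\{b_1=0\}\subset X_{g+1}$, with $x^+=x'$ and volume form $da_1dx'$. We claim that, on $\{b_1=0\}$,
\begin{equation}
\label{eq:restriction}
\theta(\alpha_1)=e^{a_1},\qquad\theta(\beta_1)=1,\qquad\theta(\gamma)=\theta(\gamma)(x')\quad\hbox{for }\gamma\in\pi_g,
\end{equation}
where $\pi_g\subset\pi_{g+1}$ is carried by the last $g$ handles. For the third equality, apply Lemma \ref{lem:intertwine} to a bottom knot $K_+$ over $\Sigma_g$ and to the same knot $K_-$ over $\Sigma_{g+1}$, passing in front of the new handle.

For the first two, let $K$ be a bottom knot over $\Sigma_1$ with homology class $na_1+n'b_1$. Composing $K\otimes\Id_g$ with $\eta\otimes\Id_g$ sets $b_1=0$ in (\ref{eq:theta}). With parentheses taken into account, this composition equals $P\circ((K\circ\eta)\otimes\Id_g)$, where $P$ is the identity cobordism from $((\bullet\bullet)\,\cdots)$ to $(\bullet(\bullet\,\cdots))$. A Lie series in a single variable is linear, so
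$$
S_{K\circ\eta}=n\langle r,a_1\rangle+O(r^2).
$$
Write $S_P=S_{\Id}+S'$. The reparenthesization $P$ becomes trivial if we compose it with $\epsilon$ on its first handle, or with $\eta$ on its second handle. Hence $S'$ vanishes for $r=0$, and it also vanishes when the top variable of the second handle is zero. At the critical point for $r=0$, that top variable equals $\partial_{a_1}S_{K\circ\eta}|_{r=0}=0$. So $S'$ does not contribute to the term linear in $r$, which is $n\langle r,a_1\rangle$. This proves (\ref{eq:restriction}).

Both $R(\eta\otimes\Id_g)$ and $R(\lambda\otimes\Id_g)$ are the submanifold $\{\theta(\beta_1)=1\}$ of $X_{g+1}$. By (\ref{eq:restriction}) and a dimension count, this is $\{b_1=0\}$, and the restriction to $\Sigma_g$ is $x'$. Both cobordisms are handlebodies whose fundamental group is freely generated by $\alpha_1$ and a basis of $\pi_g$. By (\ref{eq:restriction}) and Lemma \ref{lem:jacobian}, their torsion volume is $e^{\jj(a_1)+\jj(\omega)/2}da_1dx'$. On $\{b_1=0\}$, we also have $w_{g+1}=w_g(x')-\jj(a_1)$. So (\ref{eq:R}) gives $da_1dx'$ for $\eta\otimes\Id_g$ and $e^{2\jj(a_1)}da_1dx'$ for $\lambda\otimes\Id_g$.
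\end{proof}

\subsection{Braids}
\label{subsec:braids}

The surface $\Sigma_n$ is a square with $n$ tubes, each attached along an ordered pair of feet. Let $t$ be a framed braid on $2n$ strands that permutes these ordered pairs. Dragging the feet along $t$ gives a homeomorphism $h$ of $\Sigma_n$, whose mapping cylinder we call a \emph{braid cobordism} and still denote by $h$. It is Lagrangian. Composing with $h$ amounts to stacking $t$ under a bottom-top tangle. So $\Zt(h)$ is obtained by letting $Z(t)$ act on $\Id_n$ through $\chi$ (compare \cite[Lemma 5.5]{CHM}).

Let us describe this action. A leg colored by $\xi$ and attached at a foot multiplies by $\xi$ in the enveloping algebra, on the left or on the right. Now $\chi$ sends $e^{\langle a_i,b_i\rangle/\hbar}$ to the exponential of $b_i/\hbar$. Differentiating the Baker--Campbell--Hausdorff formula shows that such a multiplication is the operator with symbol
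$$
X_\xi=\langle a_i,e_\xi(b_i)\rangle,
$$
where $e_\xi$ is the right-invariant or left-invariant vector field on $G$, in exponential coordinates. Explicitly, $X_\xi$ is $\langle\xi,\tilde a_i\rangle$ on one side and $\langle\xi,e^{-\ad b_i}\tilde a_i\rangle$ on the other. A chord between two feet, possibly equal, acts by $\pm\hbar^{-1}\sum X_\xi\star X'_{\xi^\vee}$, where $\xi$ and $\xi^\vee$ run over dual bases of $\g$. Since the associator is the exponential of a Lie series, we have
\begin{equation}
\label{eq:braid}
\Zt(h)=\Pi\circ(E\Id_n),\qquad E=\exp_\star(\hbox{a Lie series in the chords}),
\end{equation}
where $\Pi$ permutes the handles.

\begin{proposition}
\label{prop:braid}
For any braid cobordism $h$, we have $\cZ(h)=\cR(h)$.
\end{proposition}

\begin{proof}
For every bottom knot $K$, we have $h(K)\circ h=(\Id_1\otimes h)\circ K$. By Lemma \ref{lem:intertwine}, the manifold underlying $\cZ(h)$ is contained in $R(h)$, so they are equal by dimension. By Lemma \ref{lem:jacobian}, the volume form of $\cR(h)$ is $e^{w(x^-)-w(x^+)}dx^-$, where $w=w_n$.

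Say that a symbol $p$ is \emph{balanced} if $\sub p=-\frac12\{p_0,w\}$. We first check that $X_\xi$ is balanced. Since $e_\xi$ preserves the Haar measure,
\begin{equation}
\label{eq:div}
\Delta X_\xi=\dv e_\xi=-e_\xi(\jj(b_i))=\{X_\xi,\jj(b_i)\}.
\end{equation}
Left multiplications commute with right multiplications, so their symbols Poisson-commute. The function $\jj(\tilde a_i)=\jj(e^{-\ad b_i}\tilde a_i)$ can be written in terms of either family. Hence $\{X_\xi,\jj(\tilde a_i)\}=0$, and $X_\xi$ is balanced.

The operator $e^{-\hbar\Delta/2}$ carries $\star$ to the Moyal product, and it sends $p$ to $p_0+\hbar\sub p+O(\hbar^2)$. Modulo $\hbar^2$, the symmetrized Moyal product is the ordinary product, and the Moyal commutator divided by $\hbar$ is the Poisson bracket. As $\{-,w\}$ is a derivation of both operations, balanced symbols are stable under $p\star q+q\star p$ and under $\hbar^{-1}(p\star q-q\star p)$. A chord is $\hbar^{-1}$ times a sum of symmetrized products of the $X_\xi$. Therefore $E=\exp_\star(\hbar^{-1}p)$ with $p$ balanced.

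By Lemma \ref{lem:transport}, the volume form of $\Lambda(E\Id_n)$ is
$$
\exp(w-e^Dw)(x^-)\,dx^-=e^{w(x^-)-w(x^+)}dx^-.
$$
The permutation $\Pi$ preserves both $w$ and $dx$, and the proposition follows.
\end{proof}

\subsection{Surgery}

Let $\nu_i$ be the symbol of the multiplication by $\nu$ on the $i$-th bottom component.

\begin{proposition}
\label{prop:surgery}
Let $M'=h\circ(\eta^{\otimes l}\otimes\Id_g)$, where $h$ is a braid cobordism of genus $l+g=k+f$. Assume that $M=(\lambda^{\otimes k}\otimes\Id_f)\circ M'$ is $\Q$-Lagrangian. Then
$$
\cZ(M)=\cR(\lambda^{\otimes k}\otimes\Id_f)\circ\cZ(M').
$$
\end{proposition}

\begin{proof}
The bottom-top tangle of $M'$ lies in the standard cube. Close its first $k$ bottom components by cups, to form a link $L$. Surgery on $L$ attaches $2$-handles along $\beta_1,\dots,\beta_k$, so it yields the bottom-top tangle $(B,\gamma)$ of $M$. The linking matrix of $L$ is non-degenerate, because $B$ is a rational homology cube. Each component of $L$ receives one factor $\nu$ from its cup and another from $L^\nu$. Composition with $\mathsf T_g$ is a Gaussian integral over other variables, so iterated integration gives
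\begin{equation}
\label{eq:surgery}
\Zt(M)=c\int\nu_1^2\cdots\nu_k^2\,\Zt(M')\,da_1^-\cdots da_k^-,\qquad c=U_+^{-\sigma_+(L)}U_-^{-\sigma_-(L)}.
\end{equation}
The constant $c$ is $1+O(\hbar)$. By (\ref{eq:nu}), the symbol $\nu_i$ is $e^{\jj(\tilde a_i)/2}+O(\hbar)$. By (\ref{eq:action}), applying $\nu_i^2$ multiplies the volume form of a kernel by $e^{2\jj(\tilde a_i)}$, and $\tilde a_i=a_i$ when $b_i=0$. By Lemma \ref{lem:stationary}, $\cZ(M)$ is thus the composition of $\cZ(M')$ with $\mathcal L_k$, where the volume form of $\mathcal L_k$ is multiplied by $\prod_{i\le k}e^{2\jj(a_i)}$. This last correspondence is $\cR(\lambda^{\otimes k}\otimes\Id_f)$, by Proposition \ref{prop:handle} and Lemma \ref{lem:R_functor}.
\end{proof}

\section{The tree-level and the one-loop level}
\label{sec:main}

In this section, we show that $\cZ=\cR$ and we translate this equality back into diagrams. We then specialize to homology cylinders.

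\subsection{A decomposition of cobordisms}

The following is a variant of the Lickorish--Wallace theorem.

\begin{lemma}
\label{lem:decomposition}
Every cobordism $M$ from $\Sigma_g$ to $\Sigma_f$ can be written as
$$
M=(\lambda^{\otimes k}\otimes\Id_f)\circ h\circ(\eta^{\otimes l}\otimes\Id_g)
$$
for some braid cobordism $h$.
\end{lemma}

\begin{proof}
Write $M=M\circ\Id_g$, and use the composition law of bottom-top tangles \cite[\S2.3]{CHM} together with a surgery presentation of $B$. This presents $M$ by the tangle of $\Id_g$ stacked on top of a framed tangle $Y$ in the standard cube. The tangle $Y$ consists of $g$ arcs ending on the top face, $f$ arcs ending on the bottom face, and some circles. Surgery is performed on all the closed components of the stacked picture.

Project $Y$ generically onto the horizontal square. Keep this projection, but choose new heights such that each arc has one critical point and each circle has two. The new tangle $Y'$ differs from $Y$ by crossing changes at double points of the projection. Each of these is realized by $(\pm1)$-surgery on a thin vertical circle around the segment that joins the two strands, and such a circle has two critical points. After correcting the framings of $Y'$, we may therefore replace $Y$ by the union of $Y'$ with these circles.

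Now pull all the minima down and all the maxima up, and move them to the left. The tangle becomes a framed braid, with $l$ caps above it and $k$ cups below it. Each component has exactly two strands in the braid. So, after turning some caps and cups over, the braid permutes the ordered pairs of endpoints. The caps give $\eta^{\otimes l}$. As in the proof of Proposition \ref{prop:surgery}, the cups and the surgery give $\lambda^{\otimes k}$.
\end{proof}

\begin{proposition}
\label{prop:equal}
For every $\Q$-Lagrangian cobordism $M$ and every metrized Lie algebra $\g$, we have $\cZ(M)=\cR(M)$.
\end{proposition}

\begin{proof}
Decompose $M$ by Lemma \ref{lem:decomposition}. By Propositions \ref{prop:handle}, \ref{prop:braid} and \ref{prop:surgery},
$$
\cZ(M)=\cR(\lambda^{\otimes k}\otimes\Id_f)\circ\cR(h)\circ\cR(\eta^{\otimes l}\otimes\Id_g).
$$
This is $\cR(M)$ by Lemma \ref{lem:R_functor}.
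\end{proof}

\subsection{Lagrangian cobordisms}

Let $M$ be a $\Q$-Lagrangian cobordism from $\Sigma_g$ to $\Sigma_f$, and let $V$ be the vector space with basis $a_1^-,\dots,a_f^-,b_1^+,\dots,b_g^+$. Let $S_M\in\mathcal T(V)$ and $W_M\in\mathcal W(V)$ be the tree part and the one-loop part of $\log_\sqcup\Zt(M)$. We define two Lie homomorphisms by
$$
\begin{array}{lll}
\iota_-:\Lh(H_f)\longrightarrow\Lh(V),& a_i\longmapsto a_i^-,& b_i\longmapsto\partial S_M/\partial a_i^-,\\[3pt]
\iota_+:\Lh(H_g)\longrightarrow\Lh(V),& a_j\longmapsto\partial S_M/\partial b_j^+,& b_j\longmapsto b_j^+.
\end{array}
$$

\begin{theorem}
\label{th:trees}
There is a unique filtered Lie algebra isomorphism
$$
\theta_M:\m(\pi_1(M))\longrightarrow\Lh(V)
\quad\hbox{such that}\quad\theta_M\circ m_\pm=\iota_\pm\circ\theta.
$$
Consequently, given $\theta$, the series $S_M$ is equivalent to the isomorphism class of the diagram $\m(\pi_f)\to\m(\pi_1(M))\leftarrow\m(\pi_g)$ with its two ends fixed.
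\end{theorem}

\begin{proof}
By the rational form of Stallings' theorem \cite{Stallings}, $\m(\pi_1(M))$ is the complete free Lie algebra on the logarithms of the $m_-(\alpha_i)$ and $m_+(\beta_j)$. So there is a unique filtered homomorphism $\theta_M$ that satisfies the required identities on these elements. It is an isomorphism, because the linear terms of their images are the $a_i^-$ and $b_j^+$.

By Proposition \ref{prop:equal}, each point $y=(a^-,b^+)$ defines a representation of $\pi_1(M)$ whose restrictions to the two surfaces are $\iota_\pm\theta(-)(y)$. This representation agrees with $\theta_M(-)(y)$ on the free generators, hence everywhere. So the identities hold after evaluation on any $\g$, and Lemma \ref{lem:faithful} applies.

Thus $S_M$ determines the diagram. Conversely, in the diagram, the elements $m_-\theta^{-1}(a_i)$ and $m_+\theta^{-1}(b_j)$ are free generators. The expressions of $m_-\theta^{-1}(b_i)$ and $m_+\theta^{-1}(a_j)$ in these generators are the partial derivatives of $S_M$.
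\end{proof}

\begin{theorem}
\label{th:wheels}
Let $\tor(M):=\tor(M,\theta_M)$ be the torsion (\ref{eq:tor}), and let $w$ be as in (\ref{eq:w}). Then, in $\mathcal W(V)$,
$$
2W_M=-\tor(M)-\tfrac12\,\iota_-\jj(\omega)+\iota_-(w_f)-\iota_+(w_g).
$$
\end{theorem}

\begin{proof}
In the coordinates $y$, the volume form of $\cZ(M)$ is $e^{2W_M}dy$. By (\ref{eq:R}) and Lemma \ref{lem:vol}, the volume form of $\cR(M)$ is the exponential of the right-hand side times $dy$. They agree up to a constant factor by Proposition \ref{prop:equal}, and both exponents vanish at $y=0$. We conclude with Lemma \ref{lem:faithful}.
\end{proof}

\begin{example}
Let $M$ be the exterior of a bottom knot with framing $n$ in an integral homology cube, and let $A$ be its Alexander polynomial, normalized by $A(1)=1$. Then $V=\Q a$, $\iota_-(b)=na$ and $\iota_-(\omega)=0$. Moreover $\tor(M)=\wh\log A(e^a)-\jj(a)$. Hence
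$$
W_M=\tfrac12\jj(na)-\tfrac12\wh\log A(e^a).
$$
For $n=0$, this is the Melvin--Morton--Rozansky formula for the wheels \cite{BG,Kricker}.
\end{example}

\subsection{Homology cylinders}

Let $C$ be a homology cylinder over $\Sigma_g$; rational homology cylinders are allowed too. The maps $m_\pm$ are isomorphisms on Malcev Lie algebras, and we set
$$
\varrho^\theta(C):=\theta\circ m_-^{-1}\circ m_+\circ\theta^{-1}.
$$
Choose the presentation of $C$ so that $x_1,\dots,x_{2g}$ come from a basis of the bottom surface, and define
$$
\tor_-(C):=\ldet\Big(\theta m_-^{-1}\Big(\frac{\partial r_i}{\partial x_j}\Big)\Big)_{j>2g}\ \in\mathcal W(H_g).
$$
This is $\ldet$ of the torsion of $C$ relative to its bottom surface, which is the invariant studied in \cite{NSS}.

We have $\Zt(C)=\Zt^Y(C)\sqcup\Id_g$, where $\Zt^Y$ is the LMO homomorphism. Its values lie in the algebra $(\mathcal A^Y,\star)$ of $H_g$-colored diagrams without strut. Write
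$$
\log_\star\Zt^Y(C)=z_0+z_1+z_2+\cdots,
$$
where $z_n$ consists of connected diagrams with $n$ loops. Let $D$ be the derivation of $\Lh(H_g)$ defined by $D(a_i)=\partial z_0/\partial b_i$ and $D(b_i)=-\partial z_0/\partial a_i$.

\begin{theorem}
\label{th:cylinders}
We have $e^D=\varrho^\theta(C)$ and
$$
z_1-\tfrac12\Delta z_0=-\tfrac12\,\frac{D}{e^D-1}\big(\tor_-(C)\big)-\tfrac12D(w_g).
$$
In particular, the pairs $(z_0,z_1)$ and $(\varrho^\theta(C),\tor_-(C))$ determine each other.
\end{theorem}

\begin{proof}
The derivation $D$ evaluates to $\{z_0,-\}$. By Lemma \ref{lem:transport}, $\cZ(C)$ is the graph of $e^D$ with the volume form $\exp\big(2\frac{e^D-1}{D}(z_1-\frac12\Delta z_0)\big)dx^-$. On the other hand, $R(C)$ is the graph of $\varrho^\theta(C)$, and $\vol_C=e^{-\tor_-(C)}\vol_{\Sigma_g}$ on the bottom surface. Proposition \ref{prop:equal} and Lemmas \ref{lem:faithful} and \ref{lem:jacobian} give $e^D=\varrho^\theta(C)$ and
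$$
2\,\frac{e^D-1}{D}\big(z_1-\tfrac12\Delta z_0\big)=-\tor_-(C)+w_g-e^D(w_g).
$$
Since $D$ raises the degree, the operator $\frac{e^D-1}{D}$ is invertible.
\end{proof}

The first identity is \cite[Theorem 5.13]{Mas}. Up to sign conventions, the left-hand side of the second is the one-loop part of the logarithm of the symmetrized LMO homomorphism of \cite{HabM}. If $D$ and $\tor_-(C)$ start in degree $d$, the degree $d$ part of the right-hand side is that of $-\frac12\tor_-(C)$. This is the relation between the LMO homomorphism and the torsion found in \cite{NSS}. For a mapping cylinder the torsion vanishes, and we get a closed formula.

\begin{corollary}
\label{cor:Torelli}
On the Torelli group, $z_1=\frac12\Delta z_0-\frac12D(w_g)$.
\end{corollary}

\begin{remark}
The connected sum with the Poincar\'e sphere changes neither the Malcev Lie algebras nor the torsion used above. It does change the two-loop part of $\Zt$, which contains the Casson invariant \cite{LMO}. So these data determine the loop degrees $0$ and $1$, but not the loop degree $2$.
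\end{remark}

\section{A reflection formula in all loop degrees}
\label{sec:higher}

In this last section, we extend Corollary \ref{cor:Torelli} to every odd loop degree. Lemma \ref{lem:faithful} only covers trees and wheels, so we work with the diagrams themselves.

\subsection{Transposition of diagrams}

For a series of diagrams $p$, let $\overline p$ be obtained by multiplying each diagram of Euler characteristic $e$ by $(-1)^e$. This is the diagrammatic form of $\hbar\mapsto-\hbar$. Gluing two legs changes this sign. Consider the $\star$-algebra of $H_n$-colored diagrams in which no strut has a $b$-colored end; legs with auxiliary colors are allowed. It has the anti-involution
$$
p^\dagger:=e^{\Delta}(\overline p),
$$
which is the transposition of differential operators combined with the bar.

The computation of $X_\xi$ in \S\ref{subsec:braids} takes place in the enveloping algebra of a free Lie algebra, so it is valid for diagrams. Thus $X_\xi$ is a series of trees, each with one $\xi$-leg and one $a_i$-leg, and (\ref{eq:braid}) holds at the level of diagrams. The symbol $\nu_i$ is a group-like element of $\mathcal A^Y$ that commutes with every $X_\xi$. We set
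$$
J_i:=\exp_\sqcup(-\jj(b_i)),\qquad \KK_n:=\prod_{i=1}^n\big(J_i\star\nu_i\star\nu_i\big)\ \in\mathcal A^Y.
$$

\begin{lemma}
\label{lem:unitary}
We have $\KK_n^\dagger=\KK_n$. For $E$ as in (\ref{eq:braid}), we have $E^\dagger\star\KK_n\star E=\KK_n$.
\end{lemma}

\begin{proof}
The identity (\ref{eq:div}) is an identity between one-loop diagrams, so it holds for diagrams by Lemma \ref{lem:faithful}. We have $X_\xi^\dagger=-X_\xi-\Delta X_\xi$ and, as $X_\xi$ has a single $a_i$-leg, $J_i\star X_\xi=(X_\xi-e_\xi\jj(b_i))\sqcup J_i$. Therefore
$$
X_\xi^\dagger\star J_i=-J_i\star X_\xi.
$$
The symbol $\nu_i$ is obtained by gluing the legs of $\exp_\sqcup(\jj/2)$ symmetrically to copies of $X_\xi$. The sign of each copy cancels the sign of its gluing, and wheels are fixed by the bar. Hence $\nu_i^\dagger\star J_i=J_i\star\nu_i$. Since $J_i^\dagger=J_i$, we get $\KK_n^\dagger=\KK_n$.

A chord $p$ is made of two copies of $X$ and one gluing, and it commutes with the $\nu_i$. So $p^\dagger\star\KK_n=-\KK_n\star p$. This relation is stable under commutators, so it holds for $\log_\star E$.
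\end{proof}

\subsection{Reflection of homology cylinders}

Let $C^\vee$ be the homology cylinder obtained from $C$ by reversing the orientation and exchanging $m_+$ with $m_-$.

\begin{theorem}
\label{th:reflection}
For every homology cylinder $C$ over $\Sigma_g$, we have
$$
\Zt^Y(C^\vee)=\KK_g^{-1}\star\Zt^Y(C)^\dagger\star\KK_g.
$$
\end{theorem}

\begin{proof}
Call \emph{state} a series $\exp_\sqcup(Q)\sqcup\psi'$ colored by the $a_i$ and by auxiliary colors, where $Q$ is a combination of struts with two $a$-colored ends and $\psi'$ has no such strut. A symbol acts on a state by gluing all of its $b_i$-legs to some $a_i$-legs of the state. For two states in genus $n$, we set
$$
(\psi,\phi)_n:=\int\overline\psi\sqcup\phi\ da_1\cdots da_n
$$
whenever the quadratic part is non-degenerate. Integration by parts gives $(p\psi,\phi)=(\psi,p^\dagger\phi)$ for $p\in\mathcal A^Y$. The same identity is obvious for $p=\exp_\sqcup(Q)$. So it holds for $E$, which is group-like and hence a product of two such symbols.

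In genus $g$, we take $\psi:=\exp_\sqcup\langle y,a\rangle$ and $\phi:=\exp_\sqcup(\frac12\langle a,a\rangle+\langle y',a\rangle)$, where $y_i,y_i'$ are auxiliary colors and the brackets denote sums of struts. For a diagram $p\in\mathcal A^Y$, the quotient $(\psi,p\phi)_g/(\psi,\phi)_g$ is $p$ recolored by $a\mapsto y-y'$ and $b\mapsto y$, plus diagrams with as many trivalent vertices and fewer legs. So $p\mapsto(\psi,p\phi)_g$ is injective on $\mathcal A^Y$. Setting $F:=\Zt^Y(C)$ and $F':=\Zt^Y(C^\vee)$, it is thus enough to prove that
\begin{equation}
\label{eq:goal}
(\KK_gF\psi,\phi)_g=(\psi,\KK_gF'\phi)_g.
\end{equation}

Write $C=(\lambda^{\otimes k}\otimes\Id_g)\circ h\circ(\eta^{\otimes k}\otimes\Id_g)$ by Lemma \ref{lem:decomposition}, and set $n:=k+g$. Then $C^\vee$ has the same decomposition with $h^{-1}$ in place of $h$. Let $L,L'$ be the two surgery links, and let $c,c'$ be their constants in (\ref{eq:surgery}). Let $Z_h=\Pi E$ be the operator defined by (\ref{eq:braid}), and write $a'=(a_1,\dots,a_k)$ and $\nu'=\nu_1\cdots\nu_k$. Regard $\psi$ and $\phi$ as states in genus $n$ that involve the last $g$ handles only. By (\ref{eq:surgery}) and iterated integration,
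$$
F\psi=c\int\nu'^2Z_h\psi\ da',\qquad F'\phi=c'\int\nu'^2Z_h^{-1}\phi\ da'.
$$
Here we have exchanged the integral over $a'$ with a composition. The quadratic form that defines a composition is non-degenerate of signature zero. So the two integrals above are non-degenerate, with the signatures of $L$ and $L'$ respectively.

For $i\le k$, the symbol $J_i$ is fixed by $\dagger$ and acts trivially on $\psi$ and $\phi$. Iterated integration therefore gives
$$
(\KK_gF\psi,\phi)_g=\overline c\ (\KK_nZ_h\psi,\phi)_n,\qquad
(\psi,\KK_gF'\phi)_g=c'\,(\psi,\KK_nZ_h^{-1}\phi)_n.
$$
The permutation $\Pi$ preserves the pairing and commutes with $\KK_n$. So the two pairings in genus $n$ are equal, by Lemma \ref{lem:unitary}.

Their quadratic forms also agree up to a permutation of the variables. Integrating over $a'$ first, we see that the common signature is both $g-\operatorname{sign}(L)$ and $g+\operatorname{sign}(L')$. As $L$ and $L'$ both have $k$ components, $\sigma_\pm(L')=\sigma_\mp(L)$. The two unknots with framings $\pm1$ are mirror images of each other, so $\overline{U_\pm}=U_\mp$. Hence $\overline c=c'$, and (\ref{eq:goal}) follows.
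\end{proof}

Let $\KK_g^{1/2}:=\exp_\star(\frac12\log_\star\KK_g)$, and consider the series of connected diagrams
$$
\mathbf z(C):=e^{-\Delta/2}\Big(\KK_g^{1/2}\star\log_\star\Zt^Y(C)\star\KK_g^{-1/2}\Big)=\sum_{n\ge0}\mathbf z_n(C),
$$
where $\mathbf z_n(C)$ has $n$ loops. Its tree part is still $z_0$.

\begin{corollary}
For every homology cylinder $C$ and every $n\geq 0$, we have $\mathbf z_n(C^\vee)=(-1)^{n+1}\mathbf z_n(C)$. On the Torelli group, $\mathbf z_n$ vanishes for every odd $n$.
\end{corollary}

\begin{proof}
We have $e^{-\Delta/2}(p^\dagger)=\overline{e^{-\Delta/2}p}$. So Theorem \ref{th:reflection} gives $\mathbf z(C^\vee)=\overline{\mathbf z(C)}$, and a connected diagram with $n$ loops has Euler characteristic $1-n$. If $C$ is a mapping cylinder, then $C^\vee$ is its inverse, so that $\mathbf z(C^\vee)=-\mathbf z(C)$.
\end{proof}

\end{document}
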